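\documentclass[a4paper]{article}

\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\slp}{slp}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SCGD}{\textsf{SCGD}}
\newcommand{\CLIQUE}{\textsf{CLIQUE}}

\title{A short proof of \NP-completeness for slope-constrained\\ drawing of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pilatte's theorem that it is \NP-complete to decide, from a set $S$ of $n$ slopes and an integer $k$, whether some $k$ points in general position determine only slopes from $S$. The geometry is reduced to one elementary fact: if the six slopes of four points in general position are powers of two, then the three products of opposite slopes are equal. We then show that the problem is already \NP-complete for $n\leq 3k+k^{1/d}$, for any fixed integer $d\geq 1$. This was previously known for $n\leq 2k^2$.
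\end{abstract}

\section{Introduction}

Call a finite set $K\subset\mathbb{R}^2$ \emph{simple} if no line contains three of its points, and let $\slp(K)\subset\mathbb{R}\cup\{\infty\}$ be the set of slopes of the lines through two points of $K$. Simple sets of size $k$ are the vertex sets of straight-line drawings of the complete graph $K_k$. For $k\geq 3$, such a drawing needs at least $k$ slopes, and Jamison~\cite{Jamison} showed that only the affine images of a regular $k$-gon attain this bound. Wade and Chu~\cite{WadeChu} gave a polynomial-time test for whether $k$ prescribed slopes suffice to draw $K_k$, and raised the same question for larger sets of slopes.

\begin{definition}
The \emph{slope-constrained complete graph drawing problem} (\SCGD) has the following specification.
\begin{description}[noitemsep,topsep=2pt]
  \item[Input.] A set $S$ of $n$ slopes and a positive integer $k$.
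  \item[Output.] \texttt{YES} if $\slp(K)\subseteq S$ for some simple set $K$ of size $k$, and \texttt{NO} if not.
\end{description}
\end{definition}

Pilatte~\cite{Pilatte} proved that \SCGD{} is \NP-complete, even for integer slopes and $n\leq 2k^2$. He also solved the case $n\leq k+1$ in linear time, gave an algorithm for $n\leq 2k-O(1)$ that depends on a conjecture of Jamison,\footnote{Makhul and Pinchasi~\cite{MakhulPinchasi} have since given a counterexample to a conjecture on few directions attributed to Jamison. Nothing below relies on any conjecture.} and left the intermediate range open.

His hardness proof is the only one we know of. It rests on the construction of \emph{slope-generic} sets. The cubic relation among the six slopes of a quadrangle is lifted to a polynomial ring, and its solutions are classified by unique factorization and a case analysis. The cases are checked by computer, with a remark that this could be done by hand. Pappus's theorem accounts for a second, ``dual'' family of solutions, which a five-point argument then eliminates.

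The aim of this note is to replace all of these steps by a comparison of widths and heights.

\begin{itemize}[itemsep=2pt,topsep=2pt]
  \item \textbf{Section~\ref{sec:np}:} We prove that \SCGD{} is \NP-complete (Theorem~\ref{thm:main}). The new ingredient is Lemma~\ref{lem:four}, which holds for \emph{every} simple set whose slopes are powers of two, with no genericity assumption. The only complexity result we quote is the \NP-completeness of \CLIQUE~\cite{Karp}.
  \item \textbf{Section~\ref{sec:restricted}:} The same lemma gives \NP-completeness for $n\leq 3k+k^{1/d}$ (Theorem~\ref{thm:restricted}). This contains the case $n\leq 2k^2$ and settles most of the intermediate range. Section~\ref{sec:np} does not depend on it.
\end{itemize}

From~\cite{Pilatte} we keep the plan of reducing from \CLIQUE{} by placing the vertices on a conic, with exponents taken from a generalized Sidon sequence. Our way of recovering a clique from equalities between sums is adapted from the work of Codenotti, Gerace and Vigna~\cite{CGV} on circulant graphs, as presented by Godsil and Rooney~\cite{GodsilRooney}. It uses the dichotomy between stars and triangles familiar from Whitney's theorem on line graphs~\cite{Whitney}.

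\section{Notation and terminology}

For points $P_1,\dots,P_k$, we write $s_{ij}=s_{ji}$ for the slope of $P_iP_j$. In a simple set, $s_{ij}\neq s_{ip}$ whenever $i,j,p$ are distinct. A \emph{power of two} is a number $2^a$ with $a\in\mathbb{Z}$. The only one in the open interval $(\frac12,2)$ is $1$.

Input slopes are rational numbers written in binary, or $\infty$. Our reductions produce only positive integer slopes, so the results also hold in the integer setting of~\cite{Pilatte}. As in that paper, these integers have polynomially many digits, but are not polynomially bounded.

An edge of a graph $G=(V,E)$ is a two-element subset of $V$. The problem \CLIQUE{} asks whether $G$ has $k$ pairwise adjacent vertices. We assume that $5\leq k\leq |E|$, since all other instances can be decided in polynomial time.

\section{\NP-completeness of the \SCGD{} problem}\label{sec:np}

Section~\ref{sec:motivation} explains the choice of slopes, and Section~\ref{sec:dyadic} proves the geometric lemma. The reduction is in Section~\ref{sec:proof}. It uses a standard integer sequence, which is constructed in Section~\ref{sec:sidon}.

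\subsection{Motivation}\label{sec:motivation}

For real $t$, let $A(t)=(-2^{-t},2^{t})$. These points lie on the hyperbola $xy=-1$, which meets each line at most twice, so any finite set of them is simple. For $t\neq t'$,
\begin{equation}\label{eq:chord}
  \text{the slope of } A(t)A(t') \text{ is }\quad \frac{2^{t}-2^{t'}}{2^{-t'}-2^{-t}}=2^{t+t'}.
\end{equation}
This is the classical group law on a conic. It suggests giving each vertex $v$ of a graph an integer $c_v$, and allowing the slope $2^{c_u+c_v}$ for each edge $uv$. Every clique can then be drawn on the hyperbola.

The difficulty is to control drawings that are not known to lie on this curve. By~\eqref{eq:chord}, four points of the hyperbola satisfy $s_{12}s_{34}=s_{13}s_{24}=s_{14}s_{23}$. We will see that these equalities are forced as soon as the six slopes are powers of two.

\subsection{Dyadic sets}\label{sec:dyadic}

\begin{definition}
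A set of points is \emph{dyadic} if it is simple and all its slopes are powers of two.
\end{definition}

\begin{lemma}\label{lem:four}
Any four distinct points $P_1,P_2,P_3,P_4$ of a dyadic set satisfy
\[
  s_{12}s_{34}=s_{13}s_{24}=s_{14}s_{23}.
\]
\end{lemma}

\begin{proof}
The statement does not depend on the numbering. As the slopes are finite and positive, we can number the points $P_i=(x_i,y_i)$ so that both coordinates strictly increase. For $i<j$, the segment $P_iP_j$ has \emph{width} $x_{ij}=x_j-x_i>0$ and \emph{height} $y_{ij}=y_j-y_i>0$, and $s_{ij}=y_{ij}/x_{ij}$.

First, for $i<j<p$,
\begin{equation}\label{eq:opposite}
  (x_{ij}-x_{jp})(y_{ij}-y_{jp})<0.
\end{equation}
Otherwise one of $P_iP_j$ and $P_jP_p$ is at least as wide and at least as tall as the other. Passing from that segment to $P_iP_p$ multiplies the width and the height by factors in $(1,2]$, and hence the slope by a factor in $(\frac12,2)$. This factor is a power of two, so it equals $1$ and the three points are collinear, a contradiction.

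Next, applying~\eqref{eq:opposite} twice in each line,
\begin{align*}
  x_{23}\leq x_{34}&\ \Longrightarrow\ y_{13}>y_{23}>y_{34}\ \Longrightarrow\ x_{12}<x_{13}<x_{34},\\
  x_{23}\leq x_{12}&\ \Longrightarrow\ y_{24}>y_{23}>y_{12}\ \Longrightarrow\ x_{34}<x_{24}<x_{12}.
\end{align*}
The two conclusions are incompatible. So $x_{23}$ exceeds at least one of $x_{12}$ and $x_{34}$, while $x_{14}$ exceeds both. The same holds for heights, because~\eqref{eq:opposite} is symmetric in $x$ and $y$. Therefore
\[
  \alpha=\frac{x_{12}x_{34}}{x_{14}x_{23}}\qquad\text{and}\qquad \beta=\frac{y_{12}y_{34}}{y_{14}y_{23}}
\]
both lie in $(0,1)$.

Finally, Ptolemy's identity $x_{13}x_{24}=x_{14}x_{23}+x_{12}x_{34}$, which is immediate on expanding, and its analogue for heights give
\[
  \frac{s_{13}s_{24}}{s_{14}s_{23}}=\frac{1+\beta}{1+\alpha},\qquad
  \frac{s_{12}s_{34}}{s_{14}s_{23}}=\frac{\beta}{\alpha}.
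\]
The first quotient is a power of two in $(\frac12,2)$, so it equals $1$. Thus $\alpha=\beta$, and the second quotient equals $1$ too.
\end{proof}

Taking logarithms turns Lemma~\ref{lem:four} into an equality between sums of exponents. We choose the exponents so that such an equality can be decoded.

\begin{lemma}\label{lem:sidon}
In time polynomial in $N$, one can compute positive integers $c_1<\dots<c_N$, bounded by a polynomial in $N$, such that the sum $c_{v_1}+c_{v_2}+c_{v_3}+c_{v_4}$ determines the multiset $\{v_1,v_2,v_3,v_4\}$.
\end{lemma}

The proof is in Section~\ref{sec:sidon}. By adding $2c_1$, we see that $c_u+c_v$ also determines $\{u,v\}$.

\subsection{Proof of \NP-completeness}\label{sec:proof}

\begin{theorem}[Pilatte~\cite{Pilatte}]\label{thm:main}
The \SCGD{} problem is \NP-complete.
\end{theorem}

\begin{proof}
For membership in \NP, let $K=\{P_1,\dots,P_k\}$ be simple with $\slp(K)\subseteq S$ and $k\geq 2$. The slopes at $P_1$ are distinct, so $k\leq n+1$. After a translation and a scaling by a nonzero real, $P_1=(0,0)$ and $P_2=(1,s_{12})$, or $P_2=(0,1)$ if $s_{12}=\infty$. Every other $P_j$ is the intersection of two lines, through $P_1$ and $P_2$, with distinct slopes from $S$. Its coordinates are therefore rationals of polynomial length, and $K$ is a certificate that can be checked in polynomial time.

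For hardness, let $(G,k)$ be an instance of \CLIQUE, with $G=(V,E)$ and $V=\{1,\dots,N\}$. Take $c_1,\dots,c_N$ from Lemma~\ref{lem:sidon} and set
\[
  S_G=\{2^{c_u+c_v}\mid uv\in E\}.
\]
This set consists of $|E|\geq k$ integers with polynomially many digits, and is computable in polynomial time. The theorem now follows from the next claim.

\begin{claim}
For $k\geq 5$, the graph $G$ has a $k$-clique if and only if $\slp(K)\subseteq S_G$ for some simple set $K$ of size $k$.
\end{claim}

If $W$ is a $k$-clique, then $K=\{A(c_v)\mid v\in W\}$ works, by~\eqref{eq:chord}.

Conversely, let $K=\{P_1,\dots,P_k\}$ be simple with $\slp(K)\subseteq S_G$. Let $e_{ij}=e_{ji}$ be the edge $uv$ of $G$ for which $s_{ij}=2^{c_u+c_v}$. For distinct $i,j,p,q$, Lemma~\ref{lem:four} gives $s_{ij}s_{pq}=s_{ip}s_{jq}$, so Lemma~\ref{lem:sidon} gives $e_{ij}\subseteq e_{ip}\cup e_{jq}$. Since $K$ is simple, $e_{ij}$ is neither $e_{ip}$ nor $e_{jq}$. Hence
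\begin{equation}\label{eq:ends}
  e_{ij}\cap e_{ip}\ \text{ and }\ e_{ij}\cap e_{jq}\ \text{ are two different singletons.}
\end{equation}
In particular, for fixed $i$, the $k-1\geq 4$ edges $e_{ij}$ are distinct and meet pairwise. They must have a common vertex $v_i$: otherwise three of them would form a triangle, and no fourth edge meets all three sides of a triangle.

Given $i\neq j$, choose two further indices $p,q$. Then $v_i\in e_{ij}\cap e_{ip}$ and $v_j\in e_{ij}\cap e_{jq}$. By~\eqref{eq:ends}, $v_i\neq v_j$, so $e_{ij}=v_iv_j$. Thus $\{v_1,\dots,v_k\}$ is a $k$-clique.
\end{proof}

\subsection{Construction of the exponents}\label{sec:sidon}

Sequences as in Lemma~\ref{lem:sidon} are known as $B_4$-sequences, and much denser ones exist~\cite{BoseChowla}. The standard construction by power sums is enough here.

\begin{proof}[Proof of Lemma~\ref{lem:sidon}]
Let $M=4N^4+1$ and $c_v=v+Mv^2+M^2v^3+M^3v^4<M^4$. The base-$M$ digits of $c_{v_1}+\dots+c_{v_4}$ are the power sums $v_1^r+\dots+v_4^r$ for $r=1,2,3,4$, since each of these is less than $M$. By Newton's identities they determine the polynomial $\prod_i(X-v_i)$, and so its roots with their multiplicities.
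\end{proof}

\section{Hardness of the restricted \SCGD{} problem}\label{sec:restricted}

To lower $n$ relative to $k$, we add a long arithmetic progression of exponents, which contributes many points and few slopes. We first extend Lemma~\ref{lem:four} to a description of all dyadic sets.

\begin{lemma}\label{lem:param}
If $\{P_1,\dots,P_k\}$ is dyadic and $k\geq 3$, there are real numbers $t_1,\dots,t_k$ such that $s_{ij}=2^{t_i+t_j}$ and $t_i-t_j$ is a nonzero integer for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $\sigma_{ij}=\log_2 s_{ij}$ and $t_i=\frac12(\sigma_{ij}+\sigma_{ip}-\sigma_{jp})$, where $i,j,p$ are distinct. This expression is symmetric in $j$ and $p$. It is unchanged when $p$ is replaced by a fourth index $q$, since $\sigma_{ip}-\sigma_{jp}=\sigma_{iq}-\sigma_{jq}$ by Lemma~\ref{lem:four}. So it depends only on $i$. Computing $t_i$ and $t_j$ from the same triple gives $t_i+t_j=\sigma_{ij}$ and $t_i-t_j=\sigma_{ip}-\sigma_{jp}\in\mathbb{Z}\setminus\{0\}$.
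\end{proof}

\begin{theorem}\label{thm:restricted}
For every fixed integer $d\geq1$, the \SCGD{} problem is \NP-complete when restricted to integer slopes and $k\leq n\leq 3k+k^{1/d}$.
\end{theorem}

\begin{proof}
Only hardness remains to be shown. Let $(G,h)$ be an instance of \CLIQUE, so that $5\leq h\leq|E|$, and define $c_1,\dots,c_N$ and $S_G$ as before. Put $L=(2c_N+|E|)^d$ and
\[
  I=\{4L+1,\dots,5L+c_N\},\qquad J=\{8L+3,\dots,10L-1\}.
\]
The instance of \SCGD{} is
\[
  S=S_G\cup\{2^a\mid a\in I\cup J\},\qquad k=h+L.
\]
It is computable in polynomial time. The exponents occurring in $S_G$ are at most $L$, and $\max I<6L-1$. Hence $n=3L+c_N+|E|-3$, which lies between $k$ and $3k+k^{1/d}$.

If $W$ is an $h$-clique, then by~\eqref{eq:chord} the $k$ points $A(t)$ with $t\in\{c_v\mid v\in W\}\cup\{4L+1,\dots,5L\}$ have all their slopes in $S$.

Conversely, let $\{P_1,\dots,P_k\}$ be simple with slopes in $S$. Number the points so that the $t_i$ of Lemma~\ref{lem:param} increase. Then $t_{i+1}\geq t_i+1$, so
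\begin{equation}\label{eq:shift}
  t_{i+L-1}\geq t_i+L-1\qquad(1\leq i\leq h+1).
\end{equation}
If $t_{h-1}+t_h\leq 4L$, then all slopes among $P_1,\dots,P_h$ lie in $S_G$, and the claim in Section~\ref{sec:proof} yields an $h$-clique.

Suppose instead that $t_{h-1}+t_h\geq 4L+1$, so that $t_h>2L$. We use three times that a sum $t_i+t_j\geq 6L-1$ with $i\neq j$ must lie in $J$.
\begin{enumerate}[noitemsep,topsep=2pt]
  \item By~\eqref{eq:shift}, $t_{k-2}+t_{k-1}\geq 6L-1$. This sum lies in $J$, so $t_{k-1}>4L$. Also $t_{k-1}<5L$, because $t_{k-1}+t_k<10L$.
  \item Hence $t_h+t_{k-1}>6L$. This sum lies in $J$, so $t_h>8L-5L=3L$.
  \item Hence $t_h+t_{h+1}>6L$. This sum lies in $J$, so it is at least $8L+3$.
\end{enumerate}
Now~\eqref{eq:shift} gives $t_{k-1}+t_k\geq 10L+1$, which exceeds every exponent occurring in $S$. This is a contradiction.
\end{proof}

\end{document}
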